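\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\ord}{ord}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ad}{\mathbb{A}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\mm}{\mathfrak{m}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{intro}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
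\newtheorem{rem}[thm]{Remark}

\title{Hurwitz quaternions and the generalized Fermat equation
$A^4+B^2=C^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Ellenberg's theorem that $A^4+B^2=C^p$ is
insoluble in coprime positive integers for primes $p\geq 211$. The
proof works for $p\geq 19$. Its main step is a good reduction theorem
for elliptic curves over $\Q(i)$ with a point of order $2$ and a Cartan
level structure, split or non-split. The necessary non-vanishing of
$L$-values needs no analytic estimate: through Waldspurger's theorem,
it comes from the fact that two lines in a finite projective plane meet
in one point.
\end{abstract}

\section{Introduction}

The method that settled Fermat's Last Theorem meets a new obstacle when
it is applied to a generalized Fermat equation $A^p+B^q=C^r$ whose
trivial solutions give elliptic curves with complex multiplication.
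Level lowering then produces a congruence with a CM form, and one has
still to show that this congruence is impossible. Darmon and
Merel~\cite{DM} did so for three families of equations by extending
Mazur's method~\cite{Mazur} to non-split Cartan curves.
Ellenberg~\cite{E} carried their approach over to $\Q$-curves, and
proved the following theorem for $p\geq 211$.

\begin{intro}[Theorem~\ref{th:main}]
Let $p\geq 19$ be prime. If coprime integers $A,B,C$ satisfy
$A^4+B^2=C^p$, then $AB=0$.
\end{intro}

Ellenberg treats Borel, split Cartan and non-split Cartan images by
three separate formal immersion arguments. The first two use the
Eisenstein quotient and work of Momose. The third uses Chen's isogeny
and the non-vanishing of an average of twisted $L$-values of level
$p^2$; this rests on an explicit Petersson estimate, proved in a
companion paper, and a bound for the contribution of oldforms. Bennett,
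Ellenberg and Ng~\cite{BEN} settled the smaller exponents by sharper
estimates and computation, and Le Fourn~\cite{LF} strengthened the
underlying theorem on $\Q$-curves. Both papers keep the analytic
averaging argument.

Thus the statement above is known, and our purpose is to simplify its
proof. We use the same Frey curve, and a single application of Mazur's
method, which gives the following.

\begin{intro}[Theorem~\ref{th:good}]
Let $p\geq 19$ be prime, and let $E/\Q(i)$ be an elliptic curve with a
$\Q(i)$-rational point of order $2$. If the projective image of Galois
on $E[p]$ lies in the normalizer of a Cartan subgroup, then $E$ has
potentially good reduction at every prime of residue characteristic
greater than $p$.
\end{intro}

Here $E$ need not be a $\Q$-curve, and no twisted modular curves
appear. We produce newforms with non-zero central value over $\Q(i)$
from functions on the Hurwitz quaternions. Since the Hurwitz order and
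$\Z[i]$ both have class number one, the relevant period is just an
average of three-term sums $F(i)+F(j)+F(k)$, and a counting argument
modulo $p$ shows that it can be made non-zero. On the side of the Frey
curve, Hasse's bound at $3$ gives irreducibility, and a crude bound on
the conductor takes the place of Tate's algorithm.

Like the earlier proofs, ours relies on modularity with level lowering,
on the theorem of Kolyvagin and Logachev, and on the list of newforms of
level dividing $256$. In place of the ingredients described above it
uses two general theorems, those of Jacquet--Langlands and Waldspurger.
No lemma of \cite{E} or \cite{DM} is used. In particular we neither
need nor reprove the surjectivity theorem for general $\Q$-curves
\cite[Theorem~3.14]{E}.

The outline of the argument is that of \cite{DM} and \cite{E}. The idea
of finding rank zero quotients for Mazur's method by a special value
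formula on a definite quaternion algebra comes from
Parent~\cite{Parent}; see also \cite{PY}. What we add is the use of the
algebra of discriminant $2$ with full level $p$, together with the
arguments of Proposition~\ref{pr:types} and Lemma~\ref{le:unit}.

Throughout, $p\geq19$ is prime, $K=\Q(i)$, $\chi$ is the Dirichlet
character of conductor $4$, and $G=\PGL_2(\F_p)$. We write $G_\Q$ and
$G_K$ for absolute Galois groups. Newforms have weight $2$ and trivial
character.

\section{Modular curves of level $2p$ and their Jacobians}

This section collects standard material in the form we need.

\begin{defn}
Let $X$ be the compactified coarse moduli curve of triples
$(E,D,\beta)$, where $E$ is an elliptic curve, $D\subset E$ is a
subgroup of order $2$, and $\beta$ is a basis of $E[p]$ taken up to a
common scalar.
\end{defn}

The curve $X$ is smooth and proper over $\Z[1/2p]$~\cite{DR}. Each
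geometric fiber has two components, distinguished by the Weil pairing
of $\beta$. The group $G$ acts on $X$ on the right by change of basis.
For $n$ prime to $p$, the Hecke correspondence $T_n$ sends
$(E,D,\beta)$ to the sum of its quotients by the subgroups of order $n$
not containing $D$. The $T_n$ are defined over $\Q$ and commute with
each other and with $G$. All of these act on differentials by pullback.

For each primitive $p$th root of unity $\zeta$, the Tate curve
\[
\bigl(\Gm/t^{p\Z},\ \mu_2,\ (\zeta,t)\bigr)
\]
defines a cusp $c_\zeta$ over $\Z[1/2p,\zeta]$, with $t$ as a formal
parameter along it. Write the expansion of a regular differential
$\omega$ at $c_\zeta$ as
\[
\sum_{n\geq1}a_n(\omega,\zeta)\,t^n\,\frac{dt}{t}.
\]
The cusps $c_\zeta$ meet both components of every geometric fiber. So a
differential on such a fiber vanishes if all its coefficients
$a_n(\omega,\zeta)$ do.

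Fix one primitive root $\zeta_0$, and set
\[
u=\begin{pmatrix}1&1\\0&1\end{pmatrix}\in G,\qquad
e=\frac1p\sum_{b\in\F_p}\zeta_0^{-b}u^b .
\]

\begin{lem}\label{le:hecke}
For $n$ prime to $p$ we have, with exponents of $\zeta$ read in $\F_p$,
\begin{equation}\label{eq:hecke}
a_m(T_n\omega,\zeta)=\sum_{b\mid(m,n),\ b\ \mathrm{odd}}
b\,a_{mn/b^2}(\omega,\zeta^{b^2/n}).
\end{equation}
Moreover, for any $n\geq1$, the coefficient $a_n(e\omega,\zeta)$ is zero
unless $\zeta^n=\zeta_0$. In that case $p\nmid n$ and
$a_n(e\omega,\zeta)=a_1(T_n\omega,\zeta_0)$.
\end{lem}

\begin{proof}
The isogenies defining $T_n$ on the Tate curve are the maps
$z\mapsto z^b$ from $\Gm/t^{p\Z}$ to $\Gm/s^{p\Z}$, where $n=bd$, $b$ is
odd, and $s^d=t^b$. Such a map takes $(\zeta,t)$ to $(\zeta^b,s^d)$,
which is a scalar multiple of $(\zeta^{b/d},s)$. Summing over $s$ and
using $ds/s=(b/d)\,dt/t$ gives \eqref{eq:hecke}.

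The matrix $u$ takes $(\zeta,t)$ to $(\zeta,\zeta t)$, so
$a_n(u\omega,\zeta)=\zeta^na_n(\omega,\zeta)$. Hence $e$ preserves the
coefficients with $\zeta^n=\zeta_0$ and kills the others. The last
assertion is now the case $m=1$ of \eqref{eq:hecke}.
\end{proof}

For a newform $f$, let $\Pi_f$ be the associated automorphic
representation of $\GL_2(\Ad)$. The adelic description of cusp
forms~\cite{Gelbart} gives a decomposition
\[
H^0(X_\C,\Omega^1)=\bigoplus_f\Omega_f .
\]
Here $\Omega_f$ is the space of vectors in the finite part of $\Pi_f$
fixed by the matrices of $\GL_2(\hat\Z)$ that are upper triangular
modulo $2$ and scalar modulo $p$. The group $G$ acts on $\Omega_f$
through the component of $\Pi_f$ at $p$. By strong multiplicity one,
$\Omega_f$ is also the space on which $T_r=a_r(f)$ for all primes
$r\nmid 2p$. It follows that
\[
W=\bigoplus_{L(f,1)L(f\otimes\chi,1)\neq0}\Omega_f
\]
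is stable under $G$ and all the $T_n$.

Let $H\subset G$ be the normalizer of a Cartan subgroup. It contains
elements of non-square determinant, so the curve $X/H$ over $\Q$ is
geometrically connected. Its regular differentials are the
$H$-invariant ones on $X$. Let $J$ be its Jacobian.

\begin{prop}\label{pr:rank0}
There is a quotient $\cA$ of $J$ over $\Q$ such that $\cA(K)$ is finite
and every element of $W^H$ is the pullback of an invariant differential
on $\cA_\C$.
\end{prop}

\begin{proof}
Let $I$ be the annihilator of $W$ in the ring generated over $\Z$ by
the $T_r$, for primes $r\nmid2p$, and put $\cA=J/IJ$. The differentials
coming from $\cA$ are those killed by $I$. They include $W^H$, and each
newform occurring among them is Galois conjugate to one occurring in
$W$. By the Eichler--Shimura relation and Faltings' isogeny theorem,
$\cA$ is isogenous over $\Q$ to a product of modular abelian varieties
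$A_f$ with $L(f,1)L(f\otimes\chi,1)\neq0$.

The theorem of Kolyvagin and Logachev~\cite{KL} (see also
\cite[Corollary~14.3]{Kato}) says that $A_f(\Q)$ is finite whenever
$L(f,1)\neq0$. Applied to $f$ and to $f\otimes\chi$, it shows that
$A_f(K)$ is finite for each of our factors.
\end{proof}

\section{Good reduction for elliptic curves with Cartan level structures}

\begin{thm}\label{th:good}
Let $E/K$ be an elliptic curve with a $K$-rational point of order $2$.
If the image of $G_K$ in $\PGL(E[p])$ lies in the normalizer of a Cartan
subgroup, then $E$ has potentially good reduction at every prime of
residue characteristic $\ell>p$.
\end{thm}

The proof takes place partly in a finite projective plane. Let $V$ be
the space of matrices of trace zero in $M_2(\F_p)$, on which $G$ acts by
conjugation. The determinant is an invariant non-degenerate quadratic
form on $V$, and $x\perp y$ means $\tr(xy)=0$. The normalizers of Cartan
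subgroups of $G$ are the stabilizers of the points $x$ of
$\mathbb{P}(V)$ with $\det x\neq0$; they have order $2(p\pm1)$. Put
\[
\PP=\{y\in V:\det y=1\}/\pm1\ \subset\ \mathbb{P}(V).
\]
All these matrices have minimal polynomial $Y^2+1$, so $G$ is
transitive on $\PP$. A non-degenerate binary quadratic form over $\F_p$
takes the value $1$ exactly $p\pm1$ times. Therefore each $x$ with
$\det x\neq0$ is orthogonal to at least $(p-1)/2$ points of $\PP$.

Write $\C[\PP]$ for the representation of $G$ on functions $\PP\to\C$,
and similarly for other coefficient rings.

\begin{prop}\label{pr:types}
Every irreducible subrepresentation of $\C[\PP]$ of dimension greater
than $1$ occurs in $W$.
\end{prop}

We prove this at the end of the section, after deducing the theorem
from it. Let $\ell>p$ be prime, and choose any isomorphism
$\C\cong\bar\Q_\ell$. Let $v$ be the valuation with $v(\ell)=1$. The
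next lemma is the formal immersion statement that we require.

\begin{lem}\label{le:unit}
Let $H\subset G$ be the normalizer of a Cartan subgroup. There is an
$\omega\in W^H$ such that $v(a_n(\omega,\zeta_0))\geq0$ for all $n$, and
$v(a_1(\omega,\zeta_0))=0$.
\end{lem}

\begin{proof}
Let $L$ be a finite extension of $\Q_\ell$ which contains the $|G|$th
roots of unity and over which $W$ is defined. Let $\OO$ be its ring of
integers, with maximal ideal $\mm$. Since $\ell\geq p+2$, the order
$|G|=p(p^2-1)$ is a unit in $\OO$.

Write $H$ as the stabilizer of a point $x$, and let $F\in\OO[\PP]$ be
the characteristic function of $\{y\in\PP:y\perp x\}$. It is fixed by
$H$. We claim that $eF\not\equiv0\pmod\mm$. As $u$ has order $p$, it is
not in $H$, so only one point of the plane is orthogonal to both $x$ and
$uxu^{-1}$. We can therefore choose $y\in\PP$ orthogonal to $x$ but not
to $uxu^{-1}$. Now $\tr(y\,u^bxu^{-b})$ is a polynomial in $b$ of degree
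at most $2$, which vanishes at $0$ and not at $1$. The number
$p\cdot(eF)(y)$ is the sum of $\zeta_0^{-b}$ over its distinct roots in
$\F_p$. So it equals $1$, or $1+\zeta_0^{-b}$ for some $b\neq0$. Both are
units, and the claim follows.

Because $\ell\nmid|G|$, the module $\OO[\PP]$ is a direct sum of
$G$-stable lattices $N$ for which both $N\otimes L$ and $N/\mm N$ are
absolutely irreducible \cite[\S15.5]{SerreRep}. Choose a summand $N$ in
which the component $F_N$ of $F$ satisfies $eF_N\notin\mm N$. Its rank
exceeds $1$, since every character of $G$ is trivial on $u$ and hence
killed by $e$.

Let $\Lambda=W\cap H^0(X_\OO,\Omega^1)$. By Proposition~\ref{pr:types}
there is a non-zero $G$-map $\iota:N\to\Lambda$, which we scale to be
non-zero modulo $\mm$. It is then injective modulo $\mm$, because
$N/\mm N$ is irreducible. Thus $\omega_0=\iota(F_N)$ lies in $\Lambda^H$,
and $e\omega_0$ has non-zero reduction on the special fiber of $X_\OO$.
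Hence some coefficient $a_n(e\omega_0,\zeta)$ is a unit. By
Lemma~\ref{le:hecke}, $p\nmid n$, and $\omega=T_n\omega_0$ has the
required properties.
\end{proof}

\begin{rem}
In \eqref{eq:hecke} the operator $T_n$ changes the cusp; compare
\cite{KP}. So the vanishing modulo $\mm$ of all the
$a_1(T_n\omega,\zeta_0)$ says only that $e\omega\equiv0$. This is why we
keep track of the representations of $G$ in $W$, and do not merely show
that $W^H\neq0$. The orthogonality relation used to define $F$ is the
one that underlies the explicit form of Chen's isogeny in
\cite[\S6]{DM}.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{th:good}]
Suppose that $E$ has potentially multiplicative reduction at a prime
$\lambda$ above $\ell>p$. Choose $\C\cong\bar\Q_\ell$ so as to induce
$\lambda$ on $K$. Over $\bar\Q_\ell$, the curve $E$ is a Tate curve
$\Gm/q^\Z$. Let $D$ be the given subgroup of order $2$. If $D\neq\mu_2$,
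replace $(E,D)$ by $(E/D,E[2]/D)$, which does not change the Galois
module $E[p]$. We may thus assume that $D=\mu_2$.

As $\ell$ is unramified in $K$, we have $v(q)=-v(j(E))\geq1$. Choose
$t_0$ with $t_0^p=q$, so that $v(t_0)\geq1/p$. The triple
$(E,D,(\zeta_0,t_0))$ is the point $P$ with parameter $t=t_0$ in the
residue disc of the cusp $c=c_{\zeta_0}$. In the basis $(\zeta_0,t_0)$,
the projective image of $G_K$ lies in the normalizer $H\subset G$ of some
Cartan subgroup. Hence the image of $P$ on $X/H$ is $K$-rational.

Let $z\in J(\bar\Q)$ be the class of the image of $P-c$. By the
Manin--Drinfeld theorem, one positive integer $m$ kills all differences
of cusps in $J$. So $mz\in J(K)$, and the image of $z$ in the quotient
$\cA$ of Proposition~\ref{pr:rank0} is torsion.

Take $\omega$ as in Lemma~\ref{le:unit}. It comes from an invariant
differential on $\cA$, whose $\ell$-adic integral is a homomorphism
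$\cA(\bar\Q_\ell)\to\bar\Q_\ell$ and so vanishes on torsion. Within a
residue disc the integral is computed term by term \cite[\S\S4--5]{MP}.
Therefore
\begin{equation}\label{eq:integral}
0=\int_c^P\omega=\sum_{n\geq1}a_n(\omega,\zeta_0)\,\frac{t_0^n}{n}.
\end{equation}
The first term has valuation $v(t_0)$. For $n\geq2$ we have
$n-1>p\,v(n)$: this is clear if $v(n)=0$, and if $v(n)=s\geq1$ then
$n-1\geq\ell^s-1\geq s(\ell-1)>sp$. So every later term has valuation
greater than $v(t_0)$, which contradicts \eqref{eq:integral}.
\end{proof}

\medskip

We come to the proof of Proposition~\ref{pr:types}. Let
$\HH=\Q+\Q i+\Q j+\Q k$ be Hamilton's quaternion algebra. It contains $K$
and is ramified exactly at $2$ and $\infty$. Let $\GG$ be the algebraic
group $\HH^\times/\Gm$. For an automorphic form $\varphi$ on
$\GG(\Q)\backslash\GG(\Ad)$, define the \emph{period} of $\varphi$ to be
its mean value over the compact group
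$K^\times\Ad^\times\backslash\Ad_K^\times$. We use the following two
theorems about an irreducible automorphic representation $\Pi$ of
$\GG(\Ad)$ which is not one-dimensional and is trivial on $\GG(\R)$.
\begin{itemize}
\item (Jacquet--Langlands~\cite{JL}; see \cite[\S10]{Gelbart}.) There is a
newform $f$ with $\Pi_{f,r}\cong\Pi_r$ for every odd prime $r$. If $\Pi_2$
is trivial, then $\Pi_{f,2}$ is the Steinberg representation, of
conductor $2$.
\item (Waldspurger \cite[Th\'eor\`eme~2]{Wald}.) If some form in $\Pi$ has
non-zero period, then $L(f,1)L(f\otimes\chi,1)\neq0$.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{pr:types}]
Let $R\subset\HH$ be the Hurwitz order, and put $R_r=R\otimes\Z_r$. Fix an
isomorphism $R_p\cong M_2(\Z_p)$. It makes $i,j,k$ into three mutually
orthogonal points of $\PP$, and gives a surjection $g\mapsto\bar g$ from
\[
\UU=\GG(\R)\times\GG(\Q_2)\times\prod_{r\ \mathrm{odd}}R_r^\times/\Z_r^\times
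\]
onto $G$. Since $R$ has class number one, $\GG(\Ad)=\GG(\Q)\,\UU$. An
element of $\GG(\Q)\cap\UU$ normalizes every $R_r$, including $R_2$, which
is the only maximal order at $2$. So it normalizes $R$, and permutes the
square roots $\pm i,\pm j,\pm k$ of $-1$ in $R$. Consequently, for
$F\in\C[\PP]$, the formula
\[
\varphi_F(\gamma g)=F(\bar g^{-1}\cdot i)+F(\bar g^{-1}\cdot j)
+F(\bar g^{-1}\cdot k)
\qquad(\gamma\in\GG(\Q),\ g\in\UU)
\]
defines an automorphic form. The map $F\mapsto\varphi_F$ is
$\UU$-equivariant, where $\UU$ acts on forms by right translation.

We compute the period of $\varphi_F$. Since $\Z[i]$ has class number one,
the group $\C^\times\times(\Z[i]\otimes\hat\Z)^\times$ surjects onto
$K^\times\Ad^\times\backslash\Ad_K^\times$. Its image in $\GG(\Ad)$ lies in
$\UU$, and its image in $G$ is $S=(\Z[i]/p)^\times/\F_p^\times$. So the
period is an average over $S$. The group $S$ fixes $i$. The points of
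$\PP$ orthogonal to $i$ are the $\pm zj$ with $z\in\Z[i]/p$ of norm $1$,
and $s\in S$ multiplies $z$ by the quotient of $s$ by its conjugate. By
Hilbert's Theorem~90, $S$ permutes these points transitively. They
include $j$ and $k$, and their number $d$ is at least $(p-1)/2$. The
period of $\varphi_F$ is therefore
\begin{equation}\label{eq:period}
F(i)+\frac2d\,(MF)(i),\qquad\text{where}\quad
(MF)(x)=\sum_{y\in\PP,\ y\perp x}F(y).
\end{equation}

Let $\pi\subset\C[\PP]$ be irreducible of dimension greater than $1$, and
take $F\neq0$ in $\pi$. Then $\sum_yF(y)=0$. Each point of
$\mathbb{P}(V)$ is orthogonal to $p+1$ points, and two distinct points are
orthogonal to exactly one common point. Expanding the square, as in the
usual computation of the spectrum of a projective plane, gives
\[
\sum_{x\in\PP}|(MF)(x)|^2\ \leq\sum_{x\in\mathbb{P}(V)}|(MF)(x)|^2
=p\sum_{y\in\PP}|F(y)|^2+\Bigl|\sum_{y\in\PP}F(y)\Bigr|^2
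=p\sum_{y\in\PP}|F(y)|^2 .
\]
For $p\geq19$ we have $d\geq(p-1)/2>2\sqrt p$. So $\frac2dMF$ has smaller
norm than $F$, and $F+\frac2dMF$ is not identically zero on $\PP$. The
operator $M$ commutes with $G$, which is transitive on $\PP$. After
translating $F$ within $\pi$, we may therefore assume that
\eqref{eq:period} is non-zero.

The space of automorphic forms on $\GG(\Q)\backslash\GG(\Ad)/\GG(\R)$ is a
direct sum of irreducible representations. In one of them, say $\Pi$, the
component of $\varphi_F$ has non-zero period. The resulting
$\UU$-equivariant map $\pi\to\Pi$ is non-zero, hence injective. Thus $\Pi$
is not one-dimensional, $\Pi_2$ is trivial, $\Pi_r$ is unramified for
$r\nmid2p$, and the restriction of $\Pi_p$ to $\GL_2(\Z_p)$ contains the
inflation of $\pi$. The newform $f$ given by Jacquet--Langlands then has
$\pi\subset\Omega_f$, and Waldspurger's theorem gives $\Omega_f\subset W$.
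\end{proof}

\section{Primitive solutions of $A^4+B^2=C^p$}

\begin{thm}\label{th:main}
Let $p\geq19$ be prime. If coprime integers $A,B,C$ satisfy
$A^4+B^2=C^p$, then $AB=0$.
\end{thm}

Assume that there is a solution with $AB\neq0$. Then $C>1$ and $(A,B)=1$.
If $A$ and $B$ were both odd we would have $C^p\equiv2\pmod4$, so $C$ is
odd. Since $C^p$ is a sum of two coprime squares, every prime factor of
$C$ is congruent to $1$ modulo $4$. Put $b=B+iA^2$. Then $b$ and $\bar b$
are coprime in $\Z[i]$, and $b\bar b=C^p$.

Following Darmon~\cite{Darmon} and Ellenberg~\cite{E}, consider the curve
\[
E:\ y^2=x^3+2(1+i)Ax^2+bx,\qquad c_4=16(b-4\bar b),\quad
\Delta=-64\,b^2\bar b .
\]
It has the point $(0,0)$ of order $2$. It has good reduction away from
$2C$, and in particular at the inert prime $3$. At the primes dividing $C$
it has multiplicative reduction, and the valuation of $\Delta$ is
divisible by $p$. With $w=1-i$, the formula
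\[
\mu(x,y)=\Bigl(\frac{y^2}{w^2x^2},\ \frac{y(x^2-b)}{w^3x^2}\Bigr)
\]
defines an isogeny of degree $2$ from $E$ to its conjugate $\bar E$, and
$\mu^*(dx/y)=w\,dx/y$. Since $w\bar w=2$, it follows that
$\bar\mu\mu=[2]$.

Choose $\sqrt2\in\bar\F_p$. The action of $G_K$ on $E[p]\otimes\bar\F_p$
extends to a representation $\rho$ of $G_\Q$, by the rule
\[
\rho(\tau)P=\frac1{\sqrt2}\,\bar\mu(\tau P)\qquad
(\tau\notin G_K,\ P\in E[p]).
\]
This is a homomorphism because $\bar\mu\mu=[2]$. Since $\bar\mu$ has degree
$2$, the Weil pairing shows that $\det\rho$ is the mod $p$ cyclotomic
character $\kappa$. The other choice of $\sqrt2$ gives $\rho\otimes\chi$.

\begin{lem}\label{le:level}
For a suitable choice of $\sqrt2$, the representation $\rho$ has Serre
weight $2$ and level dividing $256$.
\end{lem}

\begin{proof}
By the theory of the Tate curve, $E[p]$ is unramified away from $2p$ and
finite flat at the primes above $p$. As $K/\Q$ is unramified at odd primes,
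$\rho$ has the same properties. So its level is a power of $2$, and its
weight is $2$ \cite[\S2.8]{SerreDuke}.

By Ogg's formula \cite[IV.11]{Silverman}, the conductor exponent of $E$ at
$1+i$ is at most $\ord_{1+i}\Delta=12$. Inducing $T_pE$ from $K$ to $\Q$
adds $2\ord_2(\operatorname{disc}K)=4$ to the exponent, and reduction
modulo $p$ does not increase it. Hence the representation
$\rho\oplus(\rho\otimes\chi)$ induced from $E[p]\otimes\bar\F_p$ has
exponent at most $16$ at $2$. One of its two summands has exponent at
most $8$.
\end{proof}

Fix such a choice. Let $a=10-\#E(\F_9)$. Then $|a|\leq6$ by Hasse's bound,
and $a\equiv\tr\rho(\Frob_3^2)$ modulo $p$.

\begin{lem}\label{le:irred}
The representation $\rho$ is irreducible.
\end{lem}

\begin{proof}
Suppose not. Since the weight is $2$, the semisimplification of $\rho$ is
$\psi\oplus\psi^{-1}\kappa$ with $\psi$ unramified at $p$
\cite[\S2.8]{SerreDuke}. The square of the conductor of $\psi$ divides
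$256$. So $\psi$ is a character of $(\Z/16\Z)^\times$, and $\psi(9)=\pm1$.
Then $a\equiv\psi(9)+9\psi(9)^{-1}=\pm10\pmod p$. This is impossible, as
$0<|a\mp10|\leq16<p$.
\end{proof}

Serre's conjecture, proved in \cite{KW,Kisin}, says that an odd irreducible
representation $G_\Q\to\GL_2(\bar\F_p)$ arises from a newform of its Serre
weight, level and character. So $\rho$ arises from a newform $g$ of weight
$2$, trivial character, and level dividing $256$. (One could instead
combine \cite{ES} with level lowering, as is done in \cite{E}.) These
newforms are tabulated in \cite{Cremona,LMFDB}; see also
\cite[\S3]{Dieulefait}. There are twelve.
\begin{itemize}
\item Four have level $128$, and each of these has $a_3=\pm2$.
\item The other eight have complex multiplication. They belong to the
curves
\[
y^2=x^3\pm x,\quad y^2=x^3\pm2x,\quad y^2=x^3\pm4x^2+2x,\quad
y^2=x^3+2(1+i)x^2+ix,
\]
the last of which accounts for two conjugate forms. For a prime
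$\ell\equiv1\pmod4$, the coefficient $a_\ell$ is the trace of Frobenius of
the curve over $\F_\ell$. It is an even rational integer, because $(0,0)$
has order $2$.
\end{itemize}

The comparison at $3$ in the next proof is the one made in
\cite[Proposition~3.1]{Dieulefait}.

\begin{lem}\label{le:cartan}
The form $g$ is one of the eight CM forms, and the image of $G_K$ in
$\PGL(E[p])$ lies in the normalizer of a Cartan subgroup.
\end{lem}

\begin{proof}
Over $\F_9$, let $\theta$ be the cubing map $E\to\bar E$ followed by
$\bar\mu$. It is an endomorphism of $E$ of degree $6$, and $\theta^2$ is
twice the Frobenius of $E/\F_9$. So $(\tr\theta)^2=2a+12$, and in
particular $a\neq-2$. If $g$ had level $128$, we would have
$a\equiv a_3(g)^2-6=-2\pmod p$, and hence $a=-2$. So $g$ is one of the CM
forms.

It follows that $\rho$ is induced from a character of a quadratic field.
The projective image of $G_K$ is then cyclic or dihedral, of order prime
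to $p$. Such a subgroup of $\PGL_2(\F_p)$ lies in the normalizer of a
Cartan subgroup \cite[\S2.6]{Serre72}.
\end{proof}

\begin{lem}\label{le:large}
Every prime $\ell$ dividing $C$ is greater than $p$.
\end{lem}

\begin{proof}
The prime $\ell$ splits in $K$, and $E$ has multiplicative reduction above
it. So on a decomposition group at $\ell$, the semisimplification of $\rho$
is $\delta\oplus\delta\kappa$, with $\delta$ unramified and $\delta^2=1$.
This gives
\[
a_\ell(g)\equiv\pm(\ell+1)\pmod p .
\]
For $\ell\neq p$ this is a comparison of traces. For $\ell=p$ it follows
from the theorems of Deligne and Fontaine
\cite[Theorems~2.5 and~2.6]{Edixhoven}: if $\rho$ is reducible at $p$, then
$g$ is ordinary, and Frobenius acts on the unramified constituent by
$a_p(g)$.

Now $\ell+1\mp a_\ell(g)$ is even and divisible by $p$, and it is positive
by Hasse's bound. Hence $2p\leq\ell+1+2\sqrt\ell$. If $\ell\leq p$, this
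gives $p-1\leq2\sqrt p$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Since $C>1$, it has a prime factor $\ell$, and $E$ has multiplicative
reduction above $\ell$. But $\ell>p$ by Lemma~\ref{le:large}, so
Lemma~\ref{le:cartan} and Theorem~\ref{th:good} show that the reduction
there is potentially good. This contradiction proves the theorem.
\end{proof}

\end{document}
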